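\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cs}{\C^\times}
\newcommand{\tX}{\tilde X}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\tfX}{\tilde{\mathfrak{X}}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hh}{\operatorname{H}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

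\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Poisson-de Rham homology and the Taylor coefficients\\ of the Liouville form}

\bigskip
{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof of a theorem of Proudfoot and Schedler: the
Etingof-Schedler D-module of a cone with a symplectic resolution is the
pushforward of the canonical sheaf of the resolution, provided that the zeroth
Poisson homology of each normal slice has the expected dimension. The original
argument rests on a rigidity theorem for this pushforward. We replace it with an
explicit surjection, obtained by differentiating the Liouville form of the
twistor family with respect to the deformation parameter.
\end{quote}
}

\section{Introduction}

To a complex affine Poisson variety $X$, Etingof and Schedler \cite{ES10} attach
a right D-module $M(X)$, the quotient of the differential operators by the
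Hamiltonian vector fields. Pushing it forward to a point produces the
{\bf Poisson-de Rham homology} $\HP_*(X)$, which in degree zero is
$\C[X]/\{\C[X],\C[X]\}$. They conjecture that $M(X)$ is isomorphic to
$T:=\rho_*\Omega_{\tX}$ for any symplectic resolution $\rho:\tX\to X$
\cite{ES14}. For conical resolutions, Proudfoot and Schedler \cite[4.1]{PS}
reduce this conjecture to a count of the dimension of $\HP_0$ on the slices to the
symplectic leaves, and they use the reduction to settle the hypertoric case.

The heart of their proof is the existence of a surjection $M(X)\to T$, which they
obtain indirectly. They deform both modules over the twistor family, remove
torsion, and compare classes in the Grothendieck group, thus finding a quotient
of $M(X)$ with semisimplification $T$. They then prove that $\Ext^1(T,T)=0$
\cite[\S 3]{PS}. This requires Kaledin's theorem that normalized leaf closures are
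symplectic varieties, Namikawa's finiteness theorem for the algebraic fundamental
groups of their regular loci, Grothendieck's theorem on profinite completions, and
an analysis of extensions between intersection cohomology modules of different
leaves.

In this paper we reprove their theorem in the same generality
(Theorem \ref{main}) by writing the surjection down. The Liouville form of the
twistor family has Taylor coefficients $v_0,v_1,\ldots\in T$. These elements
generate $T$, each satisfies the defining equations of $M(X)$ modulo its
predecessors, and they are eigenvectors of the Euler vector field with distinct
eigenvalues (Lemma \ref{coefficients}). The surjection can be read off from these
three facts (Proposition \ref{surjection}). We do not deform $M(X)$, and we use no
fundamental groups, Grothendieck groups, or Ext groups. The geometric inputs that
remain are semismallness, the decomposition theorem, the vanishing of the odd
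cohomology of the fibers, and the twistor family. All four are also used in
\cite{PS}, though we take the last in its equivariant algebraic form.

\bigskip
\noindent{\bf Acknowledgments:}
The idea of using the twistor family comes from \cite{PS}, and so does the final
dimension count in Section \ref{sec:main}, which we have only streamlined.
Realizing $T$ as the restriction of a pushforward along a small map is a device
from Springer theory \cite{Lu}, developed for symplectic resolutions by McGerty
and Nevins \cite{MN}. Differentiating Liouville measures in a parameter goes back
to Harish-Chandra's limit formula for orbital integrals. The closest precedent for
Section \ref{sec:taylor} is the case of the nilpotent cone, where Hotta and
Kashiwara \cite{HK} compute $M(X)$ from the Grothendieck-Springer family, and
Bellamy and Schedler \cite{BS} use their work to obtain weights and filtrations.
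A conjectural relation between $M(X)$, deformations, and weights in general is
discussed in \cite{ES18}.

\section{The twistor family}\label{sec:twistor}

Throughout, $X$ is a normal, irreducible, affine Poisson variety of dimension
$2d$, and $\rho:\tX\to X$ is a projective resolution with a symplectic form
$\omega$ that induces the bracket. We assume that $\rho$ is {\bf conical}: it is
equivariant for actions of $\cs$, the ring $\C[X]$ is generated by elements of
positive weight, and $\omega$ is homogeneous of some weight $n$. Leaving aside the
trivial case in which $X$ is a point, one automatically has $n>0$
\cite[2.2]{Nam13}.

An ample line bundle on $\tX$ determines a {\bf twistor family}. This is due to
Kaledin \cite[2.2 and 2.5]{Kal08} over the formal disk, and to Namikawa
\cite[\S 2, Lemma 2 and the preceding discussion]{Nam15} in the form that follows;
see also \cite[\S 2.1]{BPW}. The family consists of irreducible varieties and
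$\cs$-equivariant maps
\[
\tfX\overset{\sigma}{\longrightarrow}\fX\overset{t}{\longrightarrow}\A^1
\]
with these properties.
\begin{itemize}
\item The variety $\tfX$ is smooth over $\A^1$ and carries a relative symplectic
form, again denoted $\omega$. Both $\omega$ and $t$ have weight $n$.
\item The variety $\fX$ is affine and Poisson over $\A^1$. The map $\sigma$ is
projective and Poisson, and it is an isomorphism over $\A^1\smallsetminus\{0\}$.
\item The scheme-theoretic fiber of $\sigma$ over $t=0$ is $\rho$, with its
symplectic form and $\cs$-action.
\end{itemize}

Choose homogeneous generators $x_1,\ldots,x_r$ of the $\C[t]$-algebra $\C[\fX]$,
of weights $w_1,\ldots,w_r$. They embed $X$ in $V:=\A^r$ and $\fX$ in
$V\times\A^1$, and we regard $\rho$ and $\sigma$ as maps to these affine spaces.
Write
\[
D:=\C\langle x_1,\ldots,x_r,\partial_1,\ldots,\partial_r\rangle
\qquad\text{and}\qquad
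\fD:=\bigoplus_{k\geq 0}\partial_t^k\,D[t]
\]
for the Weyl algebras of $V$ and $V\times\A^1$. A D-module on $X$ is then a right
$D$-module supported on $X$. By definition \cite[2.2]{ES10}, $M:=M(X)$ is the
quotient $D/J$, where $J$ is the right ideal generated by the polynomials that
vanish on $X$ and the vector fields on $V$ that extend Hamiltonian vector fields
on $X$.

Let $T:=\rho_*\Omega_{\tX}$ and $\fT:=\sigma_*\Omega_{\tfX}$ be the derived
D-module pushforwards of the sheaves of top forms. We stress that $\fT$ is the
pushforward from the total space, so that $\partial_t$ acts on it.

\begin{lemma}\label{simple}
The complex $T$ is a semisimple $D$-module of finite length, $\fT$ is a simple
$\fD$-module, and $T\cong\fT/\fT t$.
\end{lemma}

\begin{proof}
The map $\rho$ is semismall \cite[2.11]{Kal06}: the locus in $X$ over which the
fibers have dimension at least $m$ has codimension at least $2m$. Hence $T$ is a
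holonomic module in degree zero, and the decomposition theorem
\cite[6.2.5]{BBD} says that it is semisimple.

For $m\geq 1$, the corresponding locus for $\sigma$ is the same subset of $X$,
which has codimension at least $2m+1$ in $\fX$. Thus $\sigma$ is a small
resolution of $\fX$. It follows that $\fT$ is the intersection cohomology module
of $\fX$ \cite[\S 6.2]{GM}, which is simple.

Finally, base change \cite[1.7.3]{HTT} identifies $T$ with the derived restriction
of $\fT$ to the hyperplane $t=0$. This restriction is the complex
$\fT\overset{t}{\to}\fT$ in degrees $-1$ and $0$.
\end{proof}

\section{Taylor coefficients}\label{sec:taylor}

The {\bf Liouville form} $\mu:=\omega^d\wedge dt$ is a nowhere vanishing top form
on $\tfX$ of weight $n(d+1)$. The module $\fT$ is the zeroth hypercohomology of
$\Omega_{\tfX}\otimes^L_{\cD_{\tfX}}\sigma^*\cD_{V\times\A^1}$, so the global
sections $\mu$ and $1$ of the two factors define an element
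\[
v:=\mu\otimes 1\in\fT.
\]
It is nonzero, because $\sigma$ is a closed embedding over $t\neq0$.

Say that a vector field $\eta$ on $V\times\A^1$ {\bf lifts} to a vector field
$\xi$ on $\tfX$ if $\xi\circ\sigma^*=\sigma^*\circ\eta$ on functions. In the
bimodule $\sigma^*\cD_{V\times\A^1}$ we then have $1\cdot\eta=\xi\cdot 1$, just as
$1\cdot g=\sigma^*g\cdot 1$ for a polynomial $g$. Vector fields act on top forms by
minus the Lie derivative, so
\begin{equation}\label{rules}
v\,g=(\sigma^*g)\,\mu\otimes 1
\qquad\text{and}\qquad
v\,\eta=-(L_\xi\mu)\otimes 1.
\end{equation}

Define the $k^{\text{th}}$ {\bf Taylor coefficient} $v_k\in T$ to be the image of
$v\,\partial_t^k$ in $\fT/\fT t$, and put
\[
F_{-1}:=0,\qquad F_k:=v_0D+\cdots+v_kD\subset T.
\]
Let $\Eu:=\sum w_ix_i\partial_i\in D$ be the Euler vector field of $V$.

\begin{lemma}\label{coefficients}
The Taylor coefficients have the following properties.
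\begin{enumerate}
\item[\rm(1)] $F_k=T$ for all sufficiently large $k$.
\item[\rm(2)] $v_kJ\subset F_{k-1}$ for all $k\geq 0$.
\item[\rm(3)] $v_k\Eu=n(k-d)\,v_k$ for all $k\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\fT$ is simple and $v\neq0$, we have
$\fT=v\,\fD=\sum_k v\,\partial_t^kD[t]$. Reducing modulo $\fT t$ gives
$T=\bigcup_kF_k$, and $T$ has finite length.

(2) Consider the right ideal
\[
J':=\big\{a|_{t=0}\;:\;a\in D[t],\ va=0\big\}\subset D.
\]
For any $a\in D[t]$, the Leibniz rule shows that $\partial_t^ka-a\partial_t^k$ lies
in $\sum_{j<k}\partial_t^jD[t]$. If $va=0$, it follows that
$v\,\partial_t^ka\in\sum_{j<k}v\,\partial_t^jD[t]$. Reducing modulo $\fT t$ gives
$v_kJ'\subset F_{k-1}$, so it suffices to check that $J'$ contains the generators
of $J$.

If $g\in\C[V]$ vanishes on $X$, then some polynomial of the form $g+th$ vanishes
on $\fX$. This polynomial kills $v$ by \eqref{rules}, so $g\in J'$.

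Given $f\in\C[V]$, choose polynomials $p_i(x,t)$ that restrict to $\{f,x_i\}$ on
$\fX$. The vector field $\eta:=\sum p_i\partial_i\in D[t]$ lifts to the Hamiltonian
vector field of $f$ on $\tfX$. The latter preserves $\omega$ and $t$, and therefore
$\mu$, so $v\eta=0$ by \eqref{rules}. Thus $J'$ contains $\eta|_{t=0}$, which
extends the Hamiltonian vector field of $f|_X$. Any other extension differs from
this one by a sum $\sum g_i\partial_i$ with each $g_i$ vanishing on $X$, so it lies
in $J'$ as well.

(3) The vector field $\Eu+nt\partial_t$ lifts to the generator of the $\cs$-action
on $\tfX$. Since $\mu$ has weight $n(d+1)$, Equation \eqref{rules} gives
\[
v\Eu=-n(d+1)\,v-n\,v\,t\partial_t.
\]
Multiply on the right by $\partial_t^k$, which commutes with $\Eu$, and use the
identity $t\partial_t^{k+1}=\partial_t^{k+1}t-(k+1)\partial_t^k$. The result is
\[
v\,\partial_t^k\Eu=n(k-d)\,v\,\partial_t^k-n\,v\,\partial_t^{k+1}t,
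\]
and the last term lies in $\fT t$.
\end{proof}

Let $\gr T:=\bigoplus_kF_k/F_{k-1}$, and let $\bar v_k$ be the class of $v_k$ in
the $k^{\text{th}}$ summand. By Lemma \ref{coefficients}(1), only finitely many
summands are nonzero. Since $T$ is semisimple, $\gr T\cong T$.

\begin{proposition}\label{surjection}
The formula $\phi(1):=\sum_k\bar v_k$ defines a surjection of D-modules
$\phi:M\to\gr T$. In particular, $T$ is a quotient of $M$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma \ref{coefficients}(2). By
Lemma \ref{coefficients}(3), for every polynomial $p$ in one variable we have
\[
\phi\big(p(\Eu)\big)=\sum_kp\big(n(k-d)\big)\,\bar v_k.
\]
The numbers $n(k-d)$ are distinct because $n\neq0$. By interpolation, the image of
$\phi$ contains each $\bar v_k$, and these elements generate $\gr T$.
\end{proof}

\begin{example}
For the Kleinian singularity of type $A_1$, the variety $\fX$ is the quadric
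$x_1^2+x_2^2+x_3^2=t^2$. The action of $\operatorname{SO}_4$ lifts to the small
resolution $\tfX$ and preserves $\mu$. Thus $v(x_i\partial_t+t\partial_i)=0$, which
gives $v_1x_i=0$ for each $i$. In other words, $v_1$ is a multiple of the delta
function at the cone point. This is the algebraic form of the fact that the
Liouville measure of a real sphere of radius $t$ is proportional to
$t\,\delta_0+O(t^3)$.
\end{example}

\section{The main theorem}\label{sec:main}

The variety $X$ is stratified by finitely many symplectic leaves. Its completion at
a point $s$ of a leaf $S$ is the product of the completion of $S$ with a formal
Poisson scheme $X_S$, the {\bf slice} \cite[2.3]{Kal06}. Let $i:S\to X$ be the
inclusion, and let $i^*$ be the left adjoint of $i_*$ on holonomic complexes. We
need one standard fact about each of our two modules.

First, $M$ is holonomic, and $L_S:=\Hh^0(i^*M)$ is a local system (a vector bundle
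with flat connection) whose fiber at $s$ is $\HP_0(X_S)$
\cite[\S 4.3 and 4.10]{ES10}. This description comes from the product
decomposition, under which $M$ becomes the external product of the top forms on the
leaf with $M(X_S)$.

Second, Hamiltonian flows lift to $\tX$, so $\rho$ is topologically locally trivial
over $S$. By proper base change, $\Hh^j(i^*T)$ is therefore a local system with
fiber $\Hh^{\codim S+j}(\rho^{-1}(s);\C)$. We write $K_S:=\Hh^0(i^*T)$, as in
\cite{PS}. The fibers of a projective symplectic resolution have no cohomology in
odd degrees \cite[2.12]{Kal06}, and $\codim S$ is even, so
\begin{equation}\label{odd}
\Hh^{-1}(i^*T)=0.
\end{equation}

\begin{theorem}[Proudfoot and Schedler]\label{main}
The D-modules $M$ and $T$ are isomorphic if and only if $\dim\HP_0(X_S)=\rk K_S$
for all symplectic leaves $S\subset X$.
\end{theorem}

Our construction also locates the eigenspaces of the Euler endomorphism studied in
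\cite[\S 5]{PS}. This is the endomorphism of $M=D/J$ given by left multiplication
by $\Eu$, which makes sense because $J$ is homogeneous.

\begin{corollary}\label{weights}
When the equivalent conditions of Theorem \ref{main} hold, $\phi$ is an
isomorphism. It identifies $F_k/F_{k-1}$ with the eigenspace of the Euler
endomorphism for the eigenvalue $n(k-d)$.
\end{corollary}

\begin{proof}
The map $\phi$ is a surjection between modules of the same finite length. For
$a\in D$, Lemma \ref{coefficients}(3) gives
$\phi(\Eu\cdot\,a)=\sum_kn(k-d)\,\bar v_ka$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M\cong T$, then $L_S\cong K_S$ for all $S$, and the ranks agree.

Conversely, assume that the ranks agree. Proposition \ref{surjection} provides an
exact sequence
\[
0\to N\to M\to T\to 0.
\]
Suppose that $N\neq0$. The symbols of the generators of $J$ cut out the union of
the conormal bundles to the leaves in $T^*V$. Each component of the characteristic
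variety of $N$ lies in this union and has dimension at least $\dim V$, so it is the
closure of one of these bundles. Hence the support of $N$ is a union of leaf
closures. Let $S$ be a leaf of largest dimension in the support. It is open in the
support, so by Kashiwara's equivalence $i^*N$ is nonzero and concentrated in degree
zero.

By \eqref{odd}, the long exact sequence for $i^*$ contains the short exact sequence
\[
0\to i^*N\to L_S\to K_S\to 0.
\]
A surjection between local systems of equal rank is an isomorphism. Thus $i^*N=0$,
contrary to the choice of $S$.
\end{proof}

By definition, $\HP_k(X)$ is the cohomology in degree $-k$ of the pushforward of
$M$ to a point. The pushforward of $T$ to a point is the de Rham cohomology of
$\tX$ shifted by $\dim X$, so we recover \cite[4.3]{PS}.

\begin{corollary}\label{cohomology}
When the equivalent conditions of Theorem \ref{main} hold, the vector spaces
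$\HP_k(X)$ and $\Hh^{\dim X-k}(\tX;\C)$ are isomorphic for every $k$.
\end{corollary}

\begin{example}
The application to hypertoric varieties goes through as in \cite[4.6]{PS}. The
slices of a unimodular hypertoric cone are completions of cones of the same kind
\cite[\S 2]{PW}, and for such cones the required equality of dimensions is a theorem
of Proudfoot \cite[3.2]{Pr}. Hence $M\cong T$ for all of these varieties.
\end{example}

\begin{remark}
Parts (1) and (2) of Lemma \ref{coefficients} show that each $F_k/F_{k-1}$ is
separately a quotient of $M$. Since different summands may have simple constituents
in common, this alone does not make their sum a quotient of $M$. The distinct
eigenvalues in part (3) supply the missing step, and this is what takes the place
of rigidity. The vanishing of $\Ext^1(T,T)$ \cite[3.5]{PS} is of independent
interest, and our argument does not reprove it.
\end{remark}

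\end{document}
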